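\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\N{\mathbb{N}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}

\begin{document}

\title[Merging variables]
{Merging variables and a short proof of the
idempotent ultrafilter version of Rado's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Di Nasso's theorem that
a linear equation whose coefficients add up to zero has a solution
with distinct entries in every member of a suitable linear combination
of any idempotent ultrafilter. The proof is an induction in which two
variables with coefficients of the same sign are merged.
The same method lowers the number of summands for an
equation in $k$ variables from $k-1$ to $2+\lceil\log_2(k-2)\rceil$.
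\end{abstract}

\maketitle

\section*{Introduction}

Idempotents for the pseudo-sum $\oplus$ of ultrafilters on $\N$ are
a standard source of monochromatic configurations (see \cite{hs}),
and so are their linear combinations. An early example is due to
V.~Bergelson and N.~Hindman \cite[Th.~2.10]{bh}: when $\U$ is idempotent,
all members of $2\,\U\oplus\U$ contain arithmetic progressions of length three.
The purpose of this note is to simplify the proof of the following
general result of M.~Di Nasso \cite[Th.~1.2]{dn}.

\medskip
\noindent
\textbf{Theorem.}
\emph{Suppose that the integers $c_1,\ldots,c_k$ add up to zero,
and that at least three of them are nonzero.
Then one can choose $a_0,\ldots,a_{k-2}\in\N$ so that, whenever $\U$ is
an idempotent ultrafilter, each set
$$A\in a_0\U\oplus\ldots\oplus a_{k-2}\U$$
contains distinct numbers $x_1,\ldots,x_k$ satisfying
$c_1x_1+\ldots+c_kx_k=0$.}

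\medskip
The hypothesis on nonzero coefficients spells out the condition
$k>2$ of \cite{dn}, and loses nothing. With exactly two nonzero
coefficients the equation forces two variables to be equal,
exactly one is impossible, and with none the claim is trivial.

\smallskip
The proof in \cite{dn} has three parts. First, iterated nonstandard
extensions are used to show that linear relations among suitably equivalent
strings of integers yield solutions in $A$. Second, $k$ such strings are
arranged in a $k\times k$ array with unknown entries.
Third, the resulting linear system is solved in positive integers.
The expositions \cite{taste,dgl} follow the same plan, and the
string criterion is studied further in \cite{la}.
For \emph{minimal} idempotents one can appeal instead to
van der Waerden's theorem (compare \cite[\S 3]{yt}), but that argument
does not apply to all idempotents.

\smallskip
Rewriting the first part in the language of ultrafilters would remove
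the nonstandard analysis, but would leave the strings, the array
and the system. Our proof needs none of them.
We merge two variables whose coefficients have the same
sign, solve the shorter equation by induction, and pull the two variables
apart by means of a lemma on the pattern $\{0,as,bs\}$.
The complete argument consists of the proofs of
Theorem \ref{th-main} and Lemma \ref{lem-shift}.
Section \ref{sec-log} is a supplement, where the same lemma
is shown to give logarithmically many summands.

\smallskip
Two ingredients have precedents. L.~Luperi Baglini
\cite[Th.~3.5.4]{lu} obtains witnesses for these equations, by
nonstandard methods, from blocks
$c_1\U\oplus(c_1+c_2)\U\oplus c_2\U\oplus\ldots$ formed with coefficients
of one sign; so the ratio $(c_1+c_2)/c_2$ used below already appears there.
The passage from a set to its set of large shifts, on which the lemma rests,
comes from the Galvin--Glazer proof of Hindman's theorem
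(see \cite[Ch.~5]{hs}). It is used in a very similar way, to remove a common
last summand from two pseudo-sums, in Di Nasso's proof of
van der Waerden's theorem \cite{vdw}.

\smallskip
The only prerequisites are the notion of ultrafilter and the
associativity of $\oplus$.

\bigskip
\section{Merging two variables}\label{sec-merge}

In this section we state the lemma and deduce the theorem from it.
We write $\N=\{1,2,\ldots\}$, and all ultrafilters are on $\N$.
Pseudo-sums, and multiples by $h\in\N$, are given by
\begin{align*}
A\in\W\oplus\U\ &\Longleftrightarrow\
\{n\mid\{m\mid n+m\in A\}\in\U\}\in\W,\\
A\in h\,\U\ &\Longleftrightarrow\ \{n\mid hn\in A\}\in\U.
\end{align*}
These definitions give $h(\W\oplus\U)=h\W\oplus h\,\U$.
In particular, if $\U$ is \emph{idempotent}, that is $\U\oplus\U=\U$,
then so is $h\,\U$. Since $n+n\ne n$ in $\N$, an idempotent is
non-principal, and its members are infinite.

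\smallskip
If all members of $\W$ contain a solution of a homogeneous linear equation,
then so does each $A\in h\W$: multiply by $h$ a solution
in $\{n\mid hn\in A\}$. Distinct entries remain distinct. So we are
free to \emph{rescale} the numbers $a_j$ of the theorem, that is, to
multiply them by a common factor $h\in\N$.

\smallskip
The following is proved in Section \ref{sec-shift}.

\medskip
\noindent
\textbf{Lemma \ref{lem-shift}.}
\emph{Let $\U$ be idempotent, let $a,b\in\N$, and let $\W$ be an ultrafilter
with $\W\oplus a\,\U=\W$. For each $A\in\W\oplus b\,\U$ there is $C\in\W$
with the following property: for every finite $F\subseteq C$ there are
$s,t\in\N$, with $s$ as large as we wish, such that}
$$F+\{0,as,bs\}+t\ \subseteq\ A.$$

\begin{theorem}[Di Nasso]\label{th-main}
Suppose that the integers $c_1,\ldots,c_k$ add up to zero,
and that at least three of them are nonzero.
Then one can choose $a_0,\ldots,a_{k-2}\in\N$ so that, whenever $\U$ is
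idempotent, each $A\in a_0\U\oplus\ldots\oplus a_{k-2}\U$
contains distinct $x_1,\ldots,x_k$ satisfying $c_1x_1+\ldots+c_kx_k=0$.
\end{theorem}

\begin{proof}
Assume first that no coefficient is zero. We use induction on $k$,
starting from $k=2$, where we do not ask for distinctness. In that case,
take $a_0=1$ and let $x_1=x_2$ be any element of $A$.

\smallskip
If $k>2$, two of the coefficients have the same sign. After reordering,
and changing all signs if necessary, we have $c_1,c_2>0$.
Take $a_0,\ldots,a_{k-3}$ from the inductive hypothesis for the
merged equation
\begin{equation}\label{merged}
(c_1+c_2)Y_2+c_3Y_3+\ldots+c_kY_k=0,
\end{equation}
rescaled so that $c_2$ divides $a=a_{k-3}$, and put
$$a_{k-2}\ =\ b\ =\ \frac{c_1+c_2}{c_2}\,a.$$

Let $\U$ be any idempotent. The ultrafilter
$\W=a_0\U\oplus\ldots\oplus a_{k-3}\U$ ends with the idempotent $a\,\U$,
so $\W\oplus a\,\U=\W$. Given $A\in\W\oplus b\,\U$, take $C\in\W$ as in
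the lemma. By the inductive hypothesis, $C$ contains a solution
$y_2,\ldots,y_k$ of \eqref{merged} in which $y_3,\ldots,y_k$ are
distinct (an empty condition if $k=3$). The lemma provides
$s>\max_i y_i$ and $t$ such that $A$ contains the numbers
$$x_1=y_2+t,\qquad x_2=y_2+bs+t,\qquad x_i=y_i+as+t\quad(3\le i\le k).$$
In the sum $\sum_i c_ix_i$, the terms in the $y_i$ cancel by \eqref{merged},
and those in $t$ cancel because $\sum_i c_i=0$. What remains is
$$c_2bs+(c_3+\ldots+c_k)as\ =\ \big(c_2b-(c_1+c_2)a\big)s\ =\ 0.$$
The numbers $x_3,\ldots,x_k$ are distinct, and they lie strictly between
$x_1$ and $x_2$ because $0<a<b$ and $s>\max_i y_i$.
This completes the induction.

\smallskip
Variables with coefficient zero, if any, are now added one at a time
by the same step, with $c_1=0<c_2$. Here \eqref{merged} has at least three
nonzero coefficients, so all of $y_2,\ldots,y_k$ can be taken distinct.
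As $b=a$, the numbers $x_2,\ldots,x_k$ are distinct too,
and they exceed $x_1$.
\end{proof}

\medskip
As an illustration, take the equation $3X_1+X_2+X_3-X_4-4X_5=0$
considered in \cite{dn}. Its coefficients are reached by three splittings:
$$(5,-5)\ \to\ (4,1,-5)\ \to\ (3,1,1,-5)\ \to\ (3,1,1,-1,-4).$$
If the new coefficient $\pm1$ plays the role of $c_2$ each time, the
ratios $b/a$ are $5$, $4$ and $5$. Hence, for $\U$ idempotent, all members of
$$\U\oplus 5\,\U\oplus 20\,\U\oplus 100\,\U$$
contain a solution with distinct entries.

\bigskip
\section{Idempotent ultrafilters and shifts}\label{sec-shift}

It remains to prove the lemma.

\begin{lemma}\label{lem-shift}
Let $\U$ be idempotent, let $a,b\in\N$, and let $\W$ be an ultrafilter
with $\W\oplus a\,\U=\W$. For each $A\in\W\oplus b\,\U$ there is $C\in\W$
with the following property: for every finite $F\subseteq C$ there are
$s,t\in\N$, with $s$ as large as we wish, such that
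$$F+\{0,as,bs\}+t\ \subseteq\ A.$$
\end{lemma}

\begin{proof}
For $X\subseteq\N$ and $h\in\N$, let
$X_h=\{n\mid\{s\mid n+hs\in X\}\in\U\}$.
By definition, $X\in\W'\oplus h\,\U\Leftrightarrow X_h\in\W'$
for any ultrafilter $\W'$.

Since $A$ belongs to $\W\oplus b\,\U=(\W\oplus b\,\U)\oplus b\,\U$,
the set $B=A_b$ belongs both to $\W=\W\oplus a\,\U$ and to $\W\oplus b\,\U$.
Therefore
$$C\ =\ B\cap B_a\cap B_b\ \in\ \W.$$
Let $F\subseteq C$ be finite. Intersecting finitely many members of $\U$,
we find infinitely many $s$ such that $G=F+\{0,as,bs\}\subseteq B$.
For each such $s$, the set $G$ is a finite subset of $A_b$, so in the same
way we find $r$ with $G+br\subseteq A$. Take $t=br$.
\end{proof}

\bigskip
\section{Shorter linear combinations}\label{sec-log}

The step in Section \ref{sec-merge} adds to a known solution a
large multiple of the solution $(0,b,a,\ldots,a)$, and then translates.
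Other solutions with entries in $\{0,a,b\}$ serve equally well,
and they may separate many variables at once.

\smallskip
Fix an equation $c_1X_1+\ldots+c_kX_k=0$ as in Theorem \ref{th-main}.
Call a solution $w=(w_1,\ldots,w_k)$ \emph{simple} if its entries lie in
$\{0,p,q\}$ for some $p,q\in\N$. A tuple $w$ \emph{separates}
the indices $i$ and $j$ if $w_i\ne w_j$.

\begin{proposition}\label{prop-simple}
Given simple solutions $w^1,\ldots,w^n$, there are $a_0,\ldots,a_n\in\N$
such that, whenever $\U$ is idempotent, each
$A\in a_0\U\oplus\ldots\oplus a_n\U$ contains a solution that separates
every pair of indices separated by some $w^r$.
\end{proposition}

\begin{proof}
For $n=0$, take $a_0=1$ and a constant solution.
For $n>0$, let the entries of $w^n$ lie in $\{0,p,q\}$.
Take $a_0,\ldots,a_{n-1}$ from the inductive hypothesis for
$w^1,\ldots,w^{n-1}$, rescaled so that $a_{n-1}=dp$ with $d\in\N$,
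and put $a_n=dq$.

Given $\U$ and $A$, apply Lemma \ref{lem-shift} with $a=dp$, $b=dq$ and
$\W=a_0\U\oplus\ldots\oplus a_{n-1}\U$. In the resulting set $C$, pick a
solution $y$ as given by the inductive hypothesis.
For suitable $s>\max_i y_i$ and $t$, the numbers
$$x_i\ =\ y_i+d\,w^n_i\,s+t$$
belong to $A$. They form a solution, and $x_i=x_j$ holds only if both
$w^n_i=w^n_j$ and $y_i=y_j$.
\end{proof}

\begin{theorem}\label{th-log}
Theorem \ref{th-main} remains true with a linear combination
$a_0\U\oplus\ldots\oplus a_n\U$ where $n=1+\lceil\log_2(k-2)\rceil$.
\end{theorem}

\begin{proof}
By the proposition, it is enough to find $n$ simple solutions that together
separate all pairs. We may assume that $c_1,c_2>0>c_k$. The simple solution
$w^n=(0,c_1+c_2,c_2,\ldots,c_2)$ separates every pair containing $1$ or $2$.

Since $2^{n-1}\ge k-2$, we can choose distinct subsets $E_3,\ldots,E_k$ of
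$\{1,\ldots,n-1\}$, with $E_k$ the whole set. For $1\le r<n$, let
$$S_r\ =\ \{1\}\cup\{i\ge 3\mid r\in E_i\}.$$
Let $p$ be the sum of the positive $c_i$ with $i\in S_r$, and let $-q$ be
the sum of the negative ones. As $1,k\in S_r$, we have $p,q>0$. Put
$$w^r_i\ =\
\begin{cases}
q & \text{if } i\in S_r \text{ and } c_i\ge 0,\\
p & \text{if } i\in S_r \text{ and } c_i<0,\\
0 & \text{if } i\notin S_r.
\end{cases}$$
Then $\sum_i c_iw^r_i=pq-qp=0$, so $w^r$ is a simple solution.
If $3\le i<j\le k$, some $r$ lies in exactly one of $E_i$ and $E_j$.
Then exactly one of $w^r_i$ and $w^r_j$ is zero, so $w^r$ separates
$i$ and $j$.
\end{proof}

\bigskip
\section{Final remarks}

The numbers $a_j$ found in Section \ref{sec-merge} differ in general
from those computed in \cite{dn}. The latter can be recovered as well.
The $k-2$ inner columns of the array in that paper are simple solutions,
and the proof of Proposition \ref{prop-simple} can be run on them
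with $d=1$, starting from the value of $a_0$ given there.

\smallskip
The proof of Proposition \ref{prop-simple} uses only that the solutions
are closed under addition and include the constant tuples. So the
proposition also holds for homogeneous linear systems in which the
coefficients of each equation add up to zero.
Finally, Theorem \ref{th-log} uses fewer than $k-1$ summands as soon
as $k\ge 6$. We do not know whether its logarithmic order of growth
is best possible.

\end{document}
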